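\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\bC{\mathbb C}
\newcommand\bQ{\mathbb Q}
\newcommand\bP{\mathbb P}
\newcommand\cO{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{WEAKLY SPECIAL THREEFOLDS WITH DEGENERATE ENTIRE CURVES:\\ AN ELEMENTARY PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Summary:} Campana and P\u aun proved that some of the simply connected elliptic threefolds $\varphi:X\to B$ of Bogomolov--Tschinkel type, which are weakly special but not special, have the following property: every entire curve lies in a fibre of $\varphi$ or over one fixed curve of $B$. Their proof uses orbifold symmetric differentials, Ahlfors currents and McQuillan's theory of foliated surfaces. We give a short proof of their theorem, including the existence of examples over $\bQ$, which uses none of these. We carry out the Bogomolov--Tschinkel construction with a pencil of the form $a^5b^6/c^{30}$. An entire curve then gives a single meromorphic function with three totally ramified values, of orders at least $5$, $5$ and $2$, and such a function is constant.

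\section*{Introduction}

A connected complex projective manifold $X$ is {\it weakly special} if no finite \'etale cover of $X$ rationally dominates a positive-dimensional variety of general type. It is {\it special} if it has no fibration whose base becomes of general type once the multiple fibres are taken into account (see \S1). The second property implies the first [Ca 04]. Bogomolov and Tschinkel [BT 04] showed that the converse fails in dimension three. Their examples are simply connected fibre products $X=B\times_{\bP^1}E$. Here $E\to\bP^1$ is an elliptic surface with one multiple fibre, and $\psi:B\to\bP^1$ is a pencil of curves of genus at least two on a surface with $\kappa(B)=1$.

Over a number field, these threefolds separate two predictions:

\smallskip
A. Weakly special varieties have potentially dense rational points [HT 00].

B. Only special varieties have potentially dense rational points [Ca 04].
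\smallskip

Campana and P\u aun [CP 07] settled the analogous question for entire curves in favour of B. They showed that $\varphi:X\to B$ can be chosen so that all entire curves of $X$ project either to points or into one fixed curve $\Gamma\subset B$. The purpose of this text is to give an elementary proof of that result, Theorem \ref{main} below.

The proof in [CP 07] takes a general pencil $\psi$ and works on the two-dimensional orbifold base of $\varphi$. An inequality between Chern numbers produces symmetric differentials, so that entire curves are tangent to a multi-foliation. The conclusion then rests on McQuillan's theorems [MQ 98]. Rousseau [Ro 10] extended this method, and Rousseau, Turchet and Wang [RTW 21] treated quasi-projective variants over rational surfaces by the method of Ru and Vojta.

Our method is to choose $\psi$ so that the problem becomes one-dimensional. The map $\psi\circ\varphi:X\to\bP^1$ already has one multiple fibre, which comes from $E$. If $\psi$ contributes two more, of multiplicity at least $5$, then Nevanlinna's ramification theorem confines each entire curve to a fibre of $\psi\circ\varphi$. Since the smooth fibres of $\psi$ are hyperbolic, one can take for $\Gamma$ the union of the singular ones.

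The obstacle is that $X$ must stay simply connected. Three fibres {\it divisible} by $5$, $5$ and $2$ would make $\pi_1(X)$ surject onto an infinite triangle group. We therefore need fibres whose components have large multiplicities with no common factor. They can be created on a blow-up of any surface by the function
$$\psi=a^5b^6/c^{30},$$
where $a,b,c$ are sections of line bundles with no common zero. Near each base point, $\psi$ is a fifth or a sixth power, so the blow-ups create no zero or pole of order less than $5$. They do create rational curves of degrees $5$ and $6$ over $\bP^1$, and these kill the fundamental group.

The use of non-divisible multiple fibres to constrain entire curves on simply connected varieties is due to Campana [Ca 05]; see also [CW 09]. The closest earlier work is that of Bartsch, Campana, Javanpeykar and Wittenberg [BCJW 26], who apply this idea to weakly special threefolds fibred over $\bP^1$ in Enriques or K3 surfaces. Javanpeykar [Ja 26] constructs fibrations in Calabi--Yau hypersurfaces where, much as here, multiplicities are forced to be multiples of one of two coprime integers. Those examples already disprove the analytic form of A in a simple way. They do not give Theorem \ref{main}: their core is a curve, so they have no fibration of general type onto a surface. From [BT 04] we take the fibre product, and the idea of killing a meridian on exceptional curves. What we add is the pencil above, which lets the one-dimensional argument work within that construction.

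\tableofcontents

\section{Special varieties}

The following notions come from [Ca 04]. A {\it fibration} $f:X\to Y$ is a surjective morphism with connected fibres between connected projective manifolds. It is {\it elliptic} if its general fibre is a curve of genus one. For a prime divisor $Z\subset Y$, let $m(f,Z)$ be the least multiplicity in $f^*Z$ of a component that dominates $Z$. The {\it orbifold base} of $f$ is $Y$ together with the $\bQ$-divisor
$$\Delta(f):=\sum_Z\Big(1-\frac1{m(f,Z)}\Big)Z.$$
The fibration is {\it of general type} if $\kappa(Y,K_Y+\Delta(f))=\dim Y>0$ holds for $f$ and for all its birational models. When $\kappa(Y)\geq0$, it is enough to check this for $f$ itself [Ca 04, Proposition 1.14].

\begin{definition}
$X$ is {\it special} if no birational model of $X$ has a fibration of general type.
\end{definition}

\section{The Bogomolov--Tschinkel construction}

\subsection{The theorem of Campana and P\u aun}

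The following is the main theorem of [CP 07] (Th\'eor\`eme 2.3; we use the numbering of the arXiv version).

\begin{theorem}\label{main}
There is an elliptic fibration $\varphi:X\to B$ from a smooth projective threefold onto a smooth projective surface, defined over $\bQ$, such that:
\begin{enumerate}
\item $\pi_1(X)=\{1\}$;
\item $\kappa(B)=1$;
\item $\kappa(B,K_B+\Delta(\varphi))=2$;
\item there is a projective curve $\Gamma\subset B$ such that, for every holomorphic map $h:\bC\to X$, the map $\varphi\circ h$ is constant or has its image in $\Gamma$.
\end{enumerate}
In particular, $\varphi$ maps every rational or elliptic curve of $X$ to a point or into $\Gamma$.
\end{theorem}

We recall the consequence of properties 1--3 that motivates the statement.

\begin{corollary}[{[BT 04]}]
Such an $X$ is weakly special and not special.
\end{corollary}

\begin{proof}
By 2 and 3, $\varphi$ is of general type. By 1, it remains to exclude a dominant rational map from $X$ to a manifold $Y$ of general type with $\dim Y>0$. Since $Y$ is not covered by rational or elliptic curves, such a map would factor through $B$. But $B$ dominates no surface of general type, as $\kappa(B)=1$. It dominates no curve of general type either, as $X$ has no non-zero holomorphic $1$-form.
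\end{proof}

\subsection{The construction}

Consider two fibrations of smooth projective surfaces, $\eta:E\to\bP^1$ and $\psi:B\to\bP^1$, subject to the following conditions.

\begin{itemize}
\item[H1.] $E$ is simply connected and $\eta$ is elliptic. One fibre is $\eta^*(t)=mC$, with $C$ smooth and $m\geq2$. Every other fibre has a component of multiplicity one.
\item[H2.] $\kappa(B)=1$. Every smooth fibre $F$ of $\psi$ has genus at least two, $K_B+\frac12F$ is big, and $B\setminus F$ is simply connected.
\item[H3.] $\eta$ and $\psi$ have no common critical value.
\end{itemize}

Put $X:=B\times_{\bP^1}E$, and let $\varphi:X\to B$ be the projection. The fibre $D:=\psi^{-1}(t)$ is smooth by H3. The next statement is essentially that of [BT 04].

\begin{proposition}\label{product}
Under H1--H3, $X$ is a smooth projective threefold and $\varphi$ is an elliptic fibration with $\Delta(\varphi)=(1-1/m)D$. Properties 1--3 of Theorem \ref{main} hold.
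\end{proposition}

\begin{proof}
Over each point of $\bP^1$, one of $\eta,\psi$ is a submersion, so $X$ is smooth. The fibres of $\varphi$ are fibres of $\eta$, so $X$ is connected and $\varphi$ is elliptic. The map $\varphi$ is smooth except over the curves $F_s=\psi^{-1}(s)$, where $s$ is a critical value of $\eta$. These are smooth fibres of $\psi$, and $\varphi^*F_s=F_s\times\eta^*(s)$. Hence $\Delta(\varphi)=(1-1/m)D\geq\frac12D$, and H2 gives properties 2 and 3.

Cut $\bP^1$ along a smooth simple closed curve $S$ into closed discs $U$ and $V$, with the critical values of $\psi$ interior to $U$ and those of $\eta$ interior to $V$. Denote inverse images by subscripts. By Ehresmann's theorem, there are differentiable trivialisations $E_U\cong U\times T$, with $T$ a torus, and $B_V\cong V\times D$. Therefore
$$X_U\cong B_U\times T,\qquad X_S\cong D\times E_S,\qquad X_V\cong D\times E_V.$$
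Now $B_U$ is a deformation retract of $B\setminus D$, so it is simply connected. Thus the projection $X\to E$ induces an isomorphism $\pi_1(X_U)\cong\pi_1(E_U)$. In particular, the factor $\pi_1(D)$ of $\pi_1(X_S)$ dies in $\pi_1(X_U)$. In van Kampen's theorem we may therefore divide both $\pi_1(X_S)$ and $\pi_1(X_V)$ by this factor:
$$\pi_1(X)=\pi_1(X_U)*_{\pi_1(X_S)}\pi_1(X_V)\cong\pi_1(E_U)*_{\pi_1(E_S)}\pi_1(E_V)=\pi_1(E).$$
The last group is trivial by H1.
\end{proof}

Property 4 will come from one further condition, which takes the place of the Chern number inequality of [CP 07].

\begin{itemize}
\item[H4.] Every component of $\psi^*(0)$ and of $\psi^*(\infty)$ has multiplicity at least $5$.
\end{itemize}

\subsection{Examples}\label{examples}

Let $B_0$ be a minimal simply connected projective surface with $\kappa(B_0)=1$. A smooth surface of bidegree $(3,3)$ in $\bP^1\times\bP^2$ will do: it is simply connected by the Lefschetz theorem, and its canonical bundle is $\cO(1,0)$. Let $L$ be very ample on $B_0$. By Bertini's theorem, we can choose
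$$a\in H^0(B_0,6L),\qquad b\in H^0(B_0,5L),\qquad c\in H^0(B_0,2L)$$
whose zero curves are smooth, meet transversally in pairs, and have no point common to all three. Since $L$ is ample, any two of these curves do meet.

The quotient $a^5b^6/c^{30}$ is a rational function on $B_0$. Let $\beta:B\to B_0$ be obtained by blowing up its points of indeterminacy until it becomes a morphism
$$\psi=\frac{a^5b^6}{c^{30}}:B\longrightarrow\bP^1.$$
The surface $B$ is again simply connected, and $\kappa(B)=1$.

\begin{lemma}\label{pencil}
\begin{enumerate}
\item $\psi$ satisfies H4.
\item For $n=5$ and $n=6$, there is a smooth rational curve $R_n\subset B$ on which $\psi$ is the map $u\mapsto u^n$.
\item The fibres of $\psi$ are connected. In each fibre, the multiplicities of the components have greatest common divisor one.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $Z\subset B$ be a prime divisor, and let $i,j,k\geq0$ be the orders of $\beta^*a,\beta^*b,\beta^*c$ along $Z$. At least one of them is zero, since $a,b,c$ have no common zero. The order of $\psi$ along $Z$ is
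$$5i+6j-30k.$$
This is a multiple of $6$ if $i=0$, a multiple of $5$ if $j=0$, and equal to $5i+6j$ if $k=0$. In each case it is zero or has absolute value at least $5$.

2. At a point where $a=c=0$, the section $b$ does not vanish, so locally it has a holomorphic fifth root. In the local coordinates $x=ab^{6/5}$, $y=c$, we have $\psi=(x/y^6)^5$. The indeterminacy of $u=x/y^6$ is resolved by six blow-ups, each of which replaces $x$ by $x/y$. The function $u$ is a coordinate on the last exceptional curve, which we take as $R_5$. At a point where $b=c=0$, we have in the same way $\psi=(x/y^5)^6$, and this gives $R_6$.

3. Suppose that a fibre is $d$ times an integral divisor. Intersecting with $R_5$ and $R_6$ shows that $d$ divides $5$ and $6$, so $d=1$. The degree of the finite map in the Stein factorisation of $\psi$ also divides $5$ and $6$, so the fibres are connected.
\end{proof}

\begin{lemma}\label{complement}
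$\psi$ satisfies H2.
\end{lemma}

\begin{proof}
Let $F=\psi^{-1}(s_0)$ be a smooth fibre, and put $M:=\beta^*K_{B_0}$. Both $M$ and $F$ are nef, $K_B-M$ is effective, and
$$M\cdot F=K_{B_0}\cdot\beta_*F=60\,K_{B_0}\cdot L>0.$$
Hence $2g(F)-2=K_B\cdot F\geq M\cdot F>0$. Also, the nef divisor $M+\frac12F$ has positive square. It is therefore big, and so is $K_B+\frac12F$.

Let $G:=\pi_1(B\setminus F)$. Let $N\subset G$ be the image of the fundamental group of a smooth fibre close to $F$.

{\it First step: $G=N$.} This is a standard argument (compare [No 83, Lemma 1.5]). Let $\Sigma$ be the set of critical values of $\psi$, and put $Y:=\bP^1\setminus(\Sigma\cup\{s_0\})$. Over $Y$, the map $\psi$ is a fibre bundle with connected fibres. Moreover $\pi_1(\psi^{-1}(Y))$ surjects onto $G$, since $\psi^{-1}(Y)$ is Zariski open in $B\setminus F$. So $N$ is normal and $G/N$ is a quotient of $\pi_1(Y)$. The latter group is generated by loops $\gamma_s$ around the points $s\in\Sigma$.

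Take a component of $\psi^*(s)$, of multiplicity $e$, and a small disc transverse to it at a general point. The boundary of the disc is trivial in $G$, and it projects to a conjugate of $\gamma_s^e$. Thus $\gamma_s^e=1$ in $G/N$. By Lemma \ref{pencil}(3), it follows that $\gamma_s=1$ in $G/N$. Hence $G=N$.

{\it Second step: $G=\{1\}$.} Let $\mu$ be a small loop around $F$. Near $F$, the fibration $\psi$ is differentiably a product, so $\mu$ commutes with $N=G$. Since $B$ is simply connected and $F$ is irreducible, the conjugates of $\mu$ generate $G$. So $G$ is cyclic, generated by $\mu$, and $G=H_1(B\setminus F,\mathbb Z)$.

By H4, $s_0\neq0,\infty$. The sphere $R_n$ therefore meets $F$ transversally in $n$ points. Removing from $R_n$ a small disc around each of them gives the relation $n\mu=0$ in homology. Thus $5\mu=6\mu=0$, and $\mu=0$.
\end{proof}

For H1 we use the classical pencils of Halphen [Hal 82]. We recall their construction in order to keep track of the field of definition.

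\begin{lemma}\label{halphen}
For every $m\geq2$ there is a fibration $\eta$ satisfying H1. For $m=2$, it can be defined over $\bQ$.
\end{lemma}

\begin{proof}
Take a smooth plane cubic $C$, a line bundle $\tau$ of order exactly $m$ on $C$, and a reduced divisor $P\in|\cO_C(3)\otimes\tau^{-1}|$. Let $E$ be the blow-up of $\bP^2$ at the nine points of $P$; it is simply connected. Write $C$ again for the strict transform. Then $K_E=-C$ and $\cO_C(C)=\tau$, so we have exact sequences
$$0\to\cO_E((k-1)C)\to\cO_E(kC)\to\tau^k\to0.$$
For $0<k<m$, the bundle $\tau^k$ has no cohomology. By induction, $h^0(kC)=1$ and $h^1(kC)=0$ for $0\leq k<m$. Taking $k=m$, we find that $h^0(mC)=2$ and that some section vanishes nowhere on $C$.

So $|mC|$ defines a morphism $\eta:E\to\bP^1$ with $mC$ as a fibre. Its Stein factorisation passes through a rational curve, of some degree $d$ over $\bP^1$. Since $d+1=h^0(mC)=2$, the fibres are connected. By adjunction, $\eta$ is a relatively minimal elliptic fibration.

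Suppose that $kF'$ is a fibre, with $k\geq2$. Intersecting with an exceptional curve gives $k\mid m$. As ${\rm Pic}(E)$ has no torsion, $F'\sim(m/k)C$. As $h^0((m/k)C)=1$, this forces $kF'=mC$. The other fibres are therefore not multiple. By Kodaira's list [BHPV 04, V.7], every non-multiple fibre of such a fibration has a component of multiplicity one.

For $m=2$, take $C:y^2=x^3-x$ and $\tau=\cO_C((0,0)-\infty)$. The reduced divisors form a non-empty open subset of $|\cO_C(3)\otimes\tau^{-1}|\cong\bP^8_{\bQ}$, so $P$ can be chosen over $\bQ$. Then $E$ and $\eta$ are defined over $\bQ$.
\end{proof}

\begin{corollary}\label{existence}
For every $B_0$ as above and every $m\geq2$, there are $\eta$ and $\psi$ satisfying H1--H4. There are such data over $\bQ$, with $m=2$.
\end{corollary}

\begin{proof}
The three lemmas give H1, H2 and H4. Composing $\eta$ with a general automorphism of $\bP^1$ gives H3. The equation of bidegree $(3,3)$, the sections $a,b,c$ (for $L=\cO(1,1)$) and the matrix of this automorphism are each chosen in a non-empty Zariski open subset of an affine space over $\bQ$. They can therefore be taken rational. The successive indeterminacy loci are then defined over $\bQ$, and so are $B$ and $\psi$.
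\end{proof}

\begin{remark}
Theorem \ref{main} asserts the existence of examples, and ours differ from those of [CP 07] in the choice of the pencil. There, the theorem is deduced from a statement about general pencils satisfying a Chern number inequality (Th\'eor\`eme 4.3). We neither use nor reprove that statement. Our pencils are special, but no Chern number condition is imposed on $B_0$, $L$ or $m$.
\end{remark}

\section{Algebraic hyperbolicity}

From now on we assume H1--H4, and we let $\Gamma\subset B$ be the union of the singular fibres of $\psi$. By H3 and H4, the points $0,\infty,t$ are distinct.

\begin{lemma}\label{orders}
Let $W$ be a connected Riemann surface and $h:W\to X$ a holomorphic map. Suppose that $f:=\psi\circ\varphi\circ h$ is not constant. Then all zeros and poles of $f$ have order at least $5$, and all zeros of $f-t$ have order at least $2$.
\end{lemma}

\begin{proof}
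Write $\psi^*(0)=\sum e_ZZ$, where every $e_Z\geq5$. Then $f^*(0)=\sum e_Z(\varphi\circ h)^*Z$, and each $(\varphi\circ h)^*Z$ is an effective divisor on $W$. The same argument applies to $\infty$. Finally, $f=\eta\circ h_E$, where $h_E$ is the projection of $h$ to $E$. So $f^*(t)=m\,h_E^*C$.
\end{proof}

For compact curves, the Riemann--Hurwitz formula now suffices.

\begin{proposition}\label{algebraic}
$\varphi$ maps every rational or elliptic curve of $X$ to a point or into $\Gamma$.
\end{proposition}

\begin{proof}
Let $h:W\to X$ be the normalisation of the curve. If $f=\psi\circ\varphi\circ h$ had degree $d>0$, Lemma \ref{orders} would give
$$0\geq2g(W)-2\geq-2d+\Big(\frac45+\frac45+\frac12\Big)d=\frac d{10}.$$
So $\varphi\circ h$ maps $W$ into a fibre of $\psi$. If this fibre is not in $\Gamma$, it is smooth of genus at least two, and $\varphi\circ h$ is constant.
\end{proof}

\section{Hyperbolicity, transcendental version}

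\subsection{Totally ramified values}

The transcendental substitute for the Riemann--Hurwitz formula is Nevanlinna's ramification theorem [Hay 64, Chapter 2]. It states that if a non-constant meromorphic function on $\bC$ takes each of the distinct values $w_1,\dots,w_n\in\bP^1$ only with multiplicity at least $m_1,\dots,m_n$ respectively, then $\sum(1-1/m_j)\leq2$. We need only the case $(5,5,2)$, where the sum is $21/10$.

\begin{lemma}[Nevanlinna]\label{nevanlinna}
There is no non-constant meromorphic function $f$ on $\bC$ such that all zeros and poles of $f$ have order at least $5$ and all zeros of $f-1$ have order at least $2$.
\end{lemma}

For completeness, we derive this case from the lemma on the logarithmic derivative [Hay 64, Chapter 2]. That lemma states that a non-constant meromorphic function $g$ on $\bC$, with characteristic function $T(r,g)$, satisfies
$$\int_0^{2\pi}\log^+\Big|\frac{g'}{g}(re^{i\theta})\Big|\,d\theta=o(T(r,g))$$
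as $r\to\infty$ outside a set of finite measure.

\begin{proof}
Suppose that $f$ exists. Put $p=f'/f$, $q=f'/(f-1)$, and
$$u:=p^5q^2(q-p)^3=\frac{(f')^{10}}{f^8(f-1)^5},\qquad v:=p^5q^3(q-p)^2=fu.$$
At a point where $f$ takes the value $0$, $1$ or $\infty$ with multiplicity $k$, the orders of $(u,v)$ are respectively
$$(2k-10,\ 3k-10),\qquad(5k-10,\ 5k-10),\qquad(3k-10,\ 2k-10).$$
These are non-negative by hypothesis, so $u$ and $v$ are entire. They are also polynomials in the logarithmic derivatives $p$ and $q$. Hence $T(r,u)$ and $T(r,v)$ are $o(T(r,f))$ outside a set of finite measure. But $f=v/u$, so $T(r,f)\leq T(r,u)+T(r,v)+O(1)$. This is impossible, since $T(r,f)\to\infty$.
\end{proof}

\subsection{Confinement of entire curves}

\begin{theorem}\label{transcendental}
Assume H1--H4. For every holomorphic map $h:\bC\to X$, the map $\varphi\circ h$ is constant or has its image in $\Gamma$.
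\end{theorem}

\begin{proof}
Put $f=\psi\circ\varphi\circ h$. If $f$ were not constant, then by Lemma \ref{orders} the function $f/t$ would contradict Lemma \ref{nevanlinna}. So $\varphi\circ h$ has its image in one fibre of $\psi$. If that fibre is not in $\Gamma$, it is a smooth curve of genus at least two. Then $\varphi\circ h$ lifts to its universal cover, the unit disc, and is constant by Liouville's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the data over $\bQ$ given by Corollary \ref{existence}. Proposition \ref{product} gives properties 1--3, Theorem \ref{transcendental} gives property 4, and Proposition \ref{algebraic} gives the last assertion.
\end{proof}

\end{document}
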